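\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lfs}{\mathrm{lfs}}
\newcommand{\nn}{\mathrm{nn}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\QT}{\mathcal{T}}
\newcommand{\Ungor}{\"{U}ng\"{o}r}

\title{A Delaunay Refinement Algorithm\\ Beyond the Thirty Degree Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Delaunay refinement algorithm that provably passes the thirty degree barrier. In every fixed dimension, it extends $n$ points to a size-optimal, sliver-free Delaunay mesh whose radius-edge ratio is at most a constant \emph{smaller than one}. It runs in $O(n\log n+m)$ time, where $m$ is the output size. The same insertion rule guarantees a fixed minimum angle above $30^\circ$ on smooth surfaces, and for planar straight line graphs with no angle below $60^\circ$. In contrast, we show that circumcenter and off-center insertion can run forever for every angle bound above $30^\circ$.
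\end{abstract}

\section{Introduction}

Numerical simulation needs meshes that have few elements, all of them well shaped. The most widely used method with guarantees on both counts is Delaunay refinement. It finds a badly shaped element, inserts a \emph{Steiner point} in a large empty ball nearby, and repeats. The method uses no templates and has no preferred directions, and essentially the same rule works in the plane, in higher dimensions and on curved surfaces.

Its termination proofs rest on one observation. If the circumradius of a Delaunay simplex is at least its shortest edge, then inserting the circumcenter creates no shorter edge. The argument stops at radius-edge ratio one, which for a triangle means a smallest angle of $30^\circ$. Chew reached this bound for uniform planar meshes \cite{Che89} and for surfaces \cite{Che93}. Ruppert \cite{Rup95} obtained graded, size-optimal meshes with angles of $20.7^\circ$. For variants of these algorithms, the size-optimal guarantee was raised to $26.45^\circ$ \cite{MPW03}, to $28.6^\circ$ \cite{Ran11c}, and finally, by Sastry \cite{Sas18}, to any angle below $30^\circ$. For point sets in $\R^d$, any ratio larger than one can be achieved with optimal size. Har-Peled and \Ungor{} \cite{HU05} gave the first time-optimal refinement algorithm, in the plane and for ratios of at least $\sqrt2$. Building on \cite{HMP06}, Miller, Phillips and Sheehy \cite{MPS11} obtained optimal time in every fixed dimension, again for ratios larger than one.

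Experiments have long suggested that $30^\circ$ is not the limit. Shewchuk \cite{She96} found that circumcenter insertion usually halts for bounds up to $33.8^\circ$. The off-centers of \Ungor{} \cite{Ung04} are demonstrated in \cite{HU05} at $32^\circ$, and Erten and \Ungor{} \cite{EU09} reach about $40^\circ$ in practice. The rigorous results in this range are negative. Ruppert's algorithm can fail to terminate above $30^\circ$ for non-acute input \cite{Pav03}, and above $29.06^\circ$ if input angles of $60^\circ$ are allowed \cite{Ran11b}. Chew's second algorithm can fail above $30.7^\circ$ \cite{Ran11a}. These examples are all driven by the splitting of input segments.

In this paper, we show that the barrier is real for the classical Steiner points, and that a modified rule overcomes it. For every angle bound above $30^\circ$, we construct a point set on which circumcenter and off-center insertion can run forever. We then present a local, insertion-only refinement algorithm that achieves radius-edge ratio $1-\eps$ on every point set in $\R^d$, where $\eps>0$ depends only on $d$. Its output has optimal size and no slivers, and its running time is $O(n\log n+m)$. To our knowledge, this is the first Delaunay refinement algorithm with a guarantee beyond $30^\circ$. In the terminology of Voronoi refinement, it produces cells of aspect ratio less than $2$, where earlier algorithms require more than $2$.

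The constant $\eps$ comes from a compactness argument and is far too small to matter in practice. We do not account for the observed $33.8^\circ$. Nor do we improve on the angles of methods that cut a mesh from a grid, such as $36^\circ$ for planar point sets \cite{BEG94} and $35.2^\circ$ for uniform surface meshes \cite{HT20}.

The idea is as follows. Just beyond the barrier, refinement is in trouble only when the largest empty ball near a short edge has a radius almost equal to the length of that edge. We perturb the Steiner points to prevent such coincidences. The difficulty is that a point in a barely sufficient ball can barely be moved, so the safety margin could decay from one insertion to the next. We prove that it cannot decay for long. Each further loss of margin requires another earlier Steiner point next to the \emph{same two} empty balls, and only a constant number of points fit there.

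Several ingredients are borrowed. Treating small features first, and keeping only active points in a quadtree, is due to \cite{HU05}; Voronoi-based versions for higher dimensions appear in \cite{HT08,ACHT10}. Perturbing Steiner points away from degenerate positions is how Chew \cite{Che97}, Li and Teng \cite{LT01}, and Li \cite{Li03} remove slivers, at the price of a \emph{larger} radius-edge ratio. Splitting the input segments in advance follows \cite{Che89,Sas18}.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:spiral} gives the non-terminating examples. Section~\ref{sec:alg} describes the new algorithm and proves it correct. Section~\ref{sec:fast} makes it time-optimal and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:ext} treats segments and surfaces, and Section~\ref{sec:concl} lists open problems.

\section{Background}
\label{sec:pre}

The dimension $d\ge2$ is fixed, and constants may depend on it. Until Section~\ref{sec:ext}, the input is a set $\Omega$ of $n\ge2$ points in $[1/3,2/3]^d$, and the mesh has to cover the cube $U=[0,1]^d$. Steiner points may lie outside $U$. We write $P$ for the current set of \emph{vertices} and $\F$ for the final one. The closed ball with center $x$ and radius $r$ is $B(x,r)$. It is \emph{empty} if its interior contains no vertex.

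Let $f(x)$ be the distance from $x$ to $P$. For a vertex $v$, let $V(v)$ be its Voronoi cell and $\nn(v)$ the distance to its nearest neighbor in $P$. All three can only shrink as points are inserted. A Voronoi vertex $z$ is the circumcenter of a $d$-simplex formed by vertices nearest to $z$. We choose one and call it $\tau(z)$; its circumradius is $f(z)$. Simplices always have affinely independent vertices.

The \emph{radius-edge ratio} of a simplex is its circumradius divided by the length of its shortest edge. A triangle of ratio $\beta$ has smallest angle $\arcsin(1/(2\beta))$. A point set is \emph{$\rho$-well-spaced} if $V(v)\cap U\subseteq B(v,\rho\,\nn(v))$ for each of its points $v$.

The \emph{local feature size} $\lfs(x)$ is the distance from $x$ to the second nearest input point. For a planar straight line graph (PSLG), it is the radius of the smallest disk about $x$ that meets two non-incident features, that is, vertices or segments. In both cases $\lfs$ is $1$-Lipschitz. Put
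\[
 I=\int_U \lfs(x)^{-d}\,dx .
\]
A mesh with $O(I)$ vertices is \emph{size-optimal}. Indeed, in a $\rho$-well-spaced superset of $\Omega$ we have $\lfs\ge\nn(v)/2$ on $V(v)$, so each cell contributes $O(\rho^d)$ to $I$. In the plane, every triangulation of $U$ that conforms to the input and has angles at least $\alpha$ has at least $c_\alpha I$ vertices, for a constant $c_\alpha>0$ \cite{Rup95}.

Table~\ref{tab:notation}, at the end of the paper, collects the notation.

\section{Classical Steiner Points vs.\ Thirty Degrees}
\label{sec:spiral}

Fix an angle bound $\alpha\le60^\circ$, and consider a triangle with a smaller angle. Its \emph{off-center} lies on the bisector of its shortest edge. It is either the circumcenter or the point that sees this edge at angle $\alpha$, whichever is closer to the edge. In particular, it is the circumcenter when the radius-edge ratio is less than one.

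In the triangular lattice, every point is the circumcenter of three consecutive neighbors, and these form a triangle with two angles of $30^\circ$. We wind the lattice into a spiral, much as in Doyle's circle packings \cite{BDS94}.

\begin{theorem}
\label{thm:spiral}
For every large enough $k$, there is a set of $k+1$ points in the plane that admits an infinite sequence of circumcenter insertions with the following property. Each triangle that is split is Delaunay, its shortest edge is a closest pair of the current set, and its smallest angle is $30^\circ+\Theta(1/k^2)$.
\end{theorem}

\begin{proof}
Let $E(t)=(e^t-1)/t$, with $E(0)=1$. For real $\eta$ and complex $\xi$, put $u=2\pi i\eta/(1-\xi\eta)$ and consider the two equations
\[
 |E(u)|=|\xi E(\xi u)|=|(1+\xi)E((1+\xi)u)| .
\]
For $\eta=0$ they read $1=|\xi|=|1+\xi|$. These two circles cross transversally at $\xi_0=e^{-2\pi i/3}$. By the implicit function theorem, for $\eta=1/k$ there is a solution $\xi=\xi_0+o(1)$. Then $ku=2\pi i+\xi u$, so $w=e^u$ satisfies $w^k=e^{\xi u}$ and
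\[
 |w-1|=|w^k-1|=|w^{k+1}-1|=:R,\qquad
 \ln|w|=\frac{-2\pi\,\mathrm{Im}\,\xi}{|k-\xi|^2}=\frac{\sqrt3\,\pi+o(1)}{k^2}.
\]

We claim that $|w^j-1|\ge R$ for all $j\ge1$. The logarithms of the powers of $w$ form the lattice $u(\Z+\xi\Z)$, where $u(a+b\xi)$ is a logarithm of $w^{a+bk}$. If $|w^j-1|\le R$, then $w^j$ has a logarithm of modulus at most $(1+o(1))|u|$. Since $\xi$ is close to $\xi_0$, this logarithm is $\pm u$, $\pm\xi u$ or $\pm(1+\xi)u$. Hence $j\in\{1,k,k+1\}$, and the claim follows.

Start with $w,w^2,\dots,w^{k+1}$, and suppose that the current set is $\{w^j:t<j\le k+1\}$ for some $t\le0$. By the claim, the triangle $w^{t+1}w^{t+k}w^{t+k+1}$ has an empty circumdisk, with center $w^t$ and radius $|w|^tR$. The claim also shows that any two current points are at least $|w|^{t+1}R$ apart, which is the length of the side $w^{t+1}w^{t+k+1}$. So the smallest angle is $\arcsin(|w|/2)$. Insert $w^t$ and repeat.
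\end{proof}

Thus, for every $\alpha>30^\circ$, both classical rules have an infinite execution, even one that always treats a shortest edge (with suitable tie-breaking). A distant bounding box is never encroached upon in this execution, so the conclusion does not depend on how segments are handled.

\section{Refinement with Generic Points}
\label{sec:alg}

Let $\beta=1-\eps$, where $\eps$ is specified below. Each input point $a$ has a \emph{cap} $\sigma(a)>0$. For point sets, $\sigma(a)$ is a quarter of the distance from $a$ to the nearest other input point. Steiner points have $\sigma=\infty$. The caps ensure that the relevant empty balls touch a Steiner point, whose position we control.

\begin{defn}
The \emph{size} of a vertex $v$ is $\ell(v)=\min(\sigma(v),\nn(v))$. The vertex is \emph{loose} if $V(v)\not\subseteq B(v,\beta\ell(v))$. At \emph{scale} $h$, it is \emph{active} if $\nn(v)\ge h/3$.
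\end{defn}

A Delaunay simplex with no loose vertex has radius-edge ratio at most $\beta$. We next describe the coincidences to be avoided. Let $Q$ be a set of vertices, and let $c$ be a point to be inserted at scale $h$. The \emph{old lengths} are the distances between points of $Q$, the caps of points of $Q$, and the circumradii of $d$-simplices with vertices in $Q$. The \emph{new distances} are the numbers $|cq|$ for $q\in Q$. The \emph{new radii} are the circumradii of $d$-simplices formed by $c$ and $d$ points of $Q$. In all three classes we ignore values larger than $5h$.

\begin{defn}
The point $c$ is \emph{$\mu$-generic} for $Q$ if the following conditions hold.
\begin{itemize}
\item[(G1)] Every new radius and every new distance differs from every old length by more than $\mu h$.
\item[(G2)] Every new radius differs from every new distance by more than $\mu h$.
\item[(G3)] Two new radii differ by more than $\mu h$ whenever the two circumcenters are at least $h/2$ apart.
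\item[(G4)] The affine hull of any $d$ or fewer points of $Q$ is farther than $\mu h$ from $c$.
\end{itemize}
\end{defn}

Condition (G4) is used only to exclude slivers. Let $M=(1100\sqrt d)^d$. This bounds the number of cells that meet a ball of radius $25h$ in a cubical grid of cell diameter at least $h/20$. It therefore also bounds the number of active vertices in such a ball. It is essential that the margin in the next lemma does not depend on how degenerate $Q$ is.

\begin{lemma}
\label{lem:generic}
For every $s>0$ there are a number $\mu(s)>0$ and a finite set $G(s)$ of vectors shorter than $s/2$ with the following property. For any $x$ and $h$, and any set $Q$ of at most $M$ vertices in $B(x,25h)$ with any caps, some point of $x+hG(s)$ is $\mu(s)$-generic for $Q$.
\end{lemma}

\begin{proof}
Normalize so that $x=0$ and $h=1$. A \emph{pencil} is given by a point $o\in B(0,30)$, a unit vector $\nu$, and a number $\rho\in[0,5]$. Its \emph{members} are the spheres with center $o+t\nu$ and radius $\sqrt{\rho^2+t^2}\le5$. The spheres of radius at most $5$ through $d$ affinely independent points of $Q$, if there are any, form a pencil. A pencil has at most two members of each radius. A point off its \emph{base hyperplane} $o+\nu^\perp$ lies on at most one member.

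A \emph{record} consists of four lists, of lengths fixed in terms of $M$ and $d$: points of $B(0,25)$, numbers in $[0,5]$, hyperplanes meeting $B(0,25)$, and pencils. The records form a compact space. The set $Q$ yields a record that lists its points, its old lengths, a hyperplane through each subset of at most $d$ points, and its pencils, padded arbitrarily. Call $c$ \emph{$\mu$-bad} for a record if it violates one of (G1)--(G4), read with the listed points, numbers and hyperplanes, and with the members through $c$ of the listed pencils as the new circumspheres. A point that is not $\mu$-bad for the record of $Q$ is $\mu$-generic for $Q$. The set of triples (record, $c$, $\mu$) for which $c$ is $\mu$-bad is closed.

We show that the $0$-bad points of any record are nowhere dense. Those violating (G1) or (G4) lie on finitely many spheres and hyperplanes. The others form finitely many closed sets, one for each pencil $\Pi$ and point $q$, and one for each pair of pencils $\Pi,\Pi'$. Suppose that one of these sets contains an open ball $W$. Shrink $W$ so that it misses the base hyperplanes. The members of $\Pi$ cover $W$. Let $S$ be any member that meets $W$, and let $R$ be its radius. In the first case, all of $S\cap W$ is at distance $R$ from $q$, so $S$ is centered at $q$. At most one member has this center, and it does not cover $W$. In the second case, $S\cap W$ is covered by the at most two members of $\Pi'$ of radius $R$, so $S$ is one of them. Then the two members through a point of $S\cap W$ coincide, although their centers should be at least $1/2$ apart. Both cases are impossible.

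So each record has a point $c$ with $|c|<s/2$ that is not $0$-bad. By closedness, there are a neighborhood of the record and a $\mu>0$ for which this $c$ is not $\mu$-bad. Finitely many such neighborhoods cover all records. Take their points as $G(s)$ and their least $\mu$ as $\mu(s)$.
\end{proof}

We can now fix the constants. Let $J=8^d$ and $s_0=10^{-3}$, and for $0\le j\le J$ let
\[
 s_{j+1}=\frac{\min(s_j,\mu(s_j))}{40},\qquad \mu_j=20s_{j+1},\qquad D_j=5+20(J-j).
\]
Note that $\mu_j\le\mu(s_j)/2$. Finally, let
\[
 \eps=s_J/2,\qquad K=(D_0+2)/\eps,\qquad H=201\sqrt d .
\]

With a view to Section~\ref{sec:ext}, we isolate what is needed of the caps.

\begin{defn}
The caps are \emph{admissible} if (i) each $\sigma(a)$ is at most the distance from $a$ to any other input point, and (ii) whenever $d+1$ input points with caps at least $0.995r$ lie on a sphere of radius $r$, every input point within distance $2Kr$ of its center has cap larger than $1.005r$.
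\end{defn}

Our caps for point sets are admissible, since two input points on a sphere of radius $r$ have caps at most $r/2$.

\begin{algorithm}[t]
\caption{\sc Generic Refinement}
\label{alg:main}
\begin{algorithmic}
\REQUIRE A point set $\Omega$ with admissible caps
\ENSURE A Delaunay mesh covering $U$ with radius-edge ratio at most $\beta=1-\eps$
\STATE Let $P=\Omega$, and let $h_{\min}$ be the smallest cap.
\FOR{$h=h_{\min},\ h_{\min}/\beta,\ h_{\min}/\beta^2,\dots$, ending with the first $h\ge H$}
\WHILE{there is a loose vertex $p$ with $\ell(p)\le h$}
\STATE Find the least $j\in\{0,\dots,J\}$ such that $f\ge(1+s_j)h$ somewhere in $B(p,D_jh)$.
\STATE Choose $x\in B(p,D_jh)$ with $(1+s_j)h\le f(x)\le2h$.
\STATE Let $Q$ be the set of active vertices in $B(x,25h)$.
\STATE Insert a point $c\in B(x,s_jh/2)$ that is $\mu_j$-generic for $Q$.
\ENDWHILE
\ENDFOR
\STATE Output the Delaunay simplices that meet $U$.
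\end{algorithmic}
\end{algorithm}

The method is shown in Algorithm~\ref{alg:main}. An iteration of the outer loop is a \emph{phase}, and one of the inner loop is a \emph{step}. We call $j$ the \emph{rank} of $c$, and write $h_c$ for the scale at which $c$ is inserted. If $j$ exists, then $x$ exists because $f$ is continuous and $f(p)=0$, and $c$ exists by Lemma~\ref{lem:generic}. The heart of the proof is that $j$ always exists. Until this is established, our statements refer to the execution up to its first failure.

If $V(p)$ reaches distance $1.001h$ from $p$, the rank is $0$, and $x$ may be a farthest point of $V(p)\cap B(p,2h)$ from $p$. This is a circumcenter or a Voronoi version of an off-center, and $c$ is within $h/2000$ of it. Positive ranks occur only in borderline cases.

\subsection{How the Point Set Grows}

Just before $c$ is inserted, $h_c<f(c)\le2.01h_c$. Later points are inserted at scales at least $h_c$, so from then on
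\begin{equation}
\label{eq:nn}
 h_c<\nn(c)\le2.01h_c .
\end{equation}
A step at scale $h$ therefore changes neither the set of vertices of size at most $h$ nor their sizes, and it makes none of them loose. By packing, each of them causes $O(1)$ steps in the phase. So every phase is finite, and at scale $h$ no vertex of size at most $\beta h$ is loose.

\begin{lemma}
\label{lem:exposed}
At scale $h$, if $y\in V(v)$ then $\ell(v)\ge\min(|yv|,\beta h)$. If $q$ is a nearest neighbor of $p$, then $\ell(q)\ge\min(|pq|/2,\beta h)$.
\end{lemma}

\begin{proof}
If $\ell(v)\le\beta h$, then $v$ is not loose, so $|yv|\le\ell(v)$. For the second claim, the midpoint of $pq$ lies in $V(q)$.
\end{proof}

\begin{lemma}
\label{lem:anchor}
If $\ell(p)\le h$ at scale $h$, then some input point $a$ has $\sigma(a)\le h$ and $|pa|\le Kh$. Every Steiner point $c$ is within $2Kh_c$ of an input point with cap at most $h_c$.
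\end{lemma}

\begin{proof}
We prove the first claim by induction on the phases. If $\ell(p)=\sigma(p)$, take $a=p$. Otherwise $\ell(p)=|pq|<\sigma(p)$ for some vertex $q$, and the later of $p$ and $q$ is a Steiner point $c$. By (\ref{eq:nn}), $h_c<h$, so $h_c\le\beta h$. The point $c$ is within $(D_0+1)h_c$ of the loose vertex that caused it. Applying the induction hypothesis to that vertex gives a point $a$ with $\sigma(a)\le h$ and $|pa|\le(D_0+2)h+K\beta h=Kh$. The second claim follows from the first, as $D_0+1\le K$.
\end{proof}

\subsection{Proof of Correctness}

We need two tools. The first says that a nearly largest empty ball is close to a Delaunay ball. The second says that a near coincidence can only be created by a point of high rank.

\begin{lemma}
\label{lem:vertex}
Let $0<s\le10^{-3}$. If $f(y)\ge(1-2s)h$, and $f<(1+s)h$ on $B(y,3h)$, then there is a Voronoi vertex $z$ with $|zy|\le0.11h$ and $f(y)\le f(z)<(1+s)h$.
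\end{lemma}

\begin{proof}
Let $y\in V(v)$. The cell $V(v)$ has no point at distance exactly $(1+s)h$ from $v$, since such a point would lie in $B(y,3h)$. Being convex, the cell is a polytope whose points are all closer than that. Let $z$ be a corner of it that maximizes $\langle z-v,y-v\rangle$. This product is at least $|yv|^2$. Hence $|zv|\ge|yv|$ and $|zy|^2\le|zv|^2-|yv|^2\le6sh^2$.
\end{proof}

\begin{lemma}
\label{lem:witness}
Consider a moment at which the scale is at most $h$. Let $X$ be a set of vertices of diameter at most $5h$, each with $\nn\ge0.49h$, whose last inserted member $c$ is a Steiner point. Suppose that $c$ and $X\setminus\{c\}$ determine two values of a kind compared in (G1), (G2) or (G3), with centers at least $0.7h$ apart in the case of (G3). If both values are at most $1.01h$ and they differ by at most $4s_kh$, then $c$ has rank at least $k$. Moreover, $h_c\ge0.24h$.
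\end{lemma}

\begin{proof}
By (\ref{eq:nn}), $0.24h\le h_c\le h$. So the other points of $X$ are within $21h_c$ of $c$, and they were active when $c$ was inserted. Hence they belonged to the set $Q$ of that step. The two values are at most $4.3h_c$. If $c$ has rank $j$, they differ by more than $\mu_jh_c\ge4.8s_{j+1}h$. Thus $s_{j+1}<s_k$, that is, $j\ge k$.
\end{proof}

\begin{lemma}
\label{lem:progress}
In every step of Algorithm~\ref{alg:main}, a suitable $j\le J$ exists.
\end{lemma}

\begin{proof}
Suppose that this first fails for a loose vertex $p$ at scale $h$. Then $\beta h<\ell(p)\le h$, and $f<(1+s_J)h$ on $B(p,5h)$. We will find $J$ well-separated Steiner points in a ball too small to hold them. We begin with an observation.
\begin{itemize}
\item[$(*)$] Consider the present moment, or an earlier one at which the scale is at least $0.998h$. Let $z\in B(p,5h)$ be a Voronoi vertex at that moment, with $0.998h\le f(z)\le1.001h$. Then all vertices of $\tau(z)$ have size at least $0.997h$, and one of them is a Steiner point.
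\end{itemize}
The size bound is Lemma~\ref{lem:exposed}. It shows that their caps are at least $0.995r$, where $r=f(z)$. Lemma~\ref{lem:anchor}, applied to $p$, gives an input point within $(K+5)h\le2Kr$ of $z$ with cap at most $h\le1.005r$. By admissibility, the vertices of $\tau(z)$ are not all input points.

\medskip\noindent\emph{The first point.}
Since $p$ is loose and $V(p)$ is convex, there is a point $y\in V(p)$ with $\beta\ell(p)<|yp|\le1.001h$. Then $f(y)>\beta^2h\ge(1-s_J)h$. Lemma~\ref{lem:vertex} gives a Voronoi vertex $y_0$ within $0.11h$ of $y$ such that
\[
 (1-s_J)h<f(y_0)<(1+s_J)h .
\]
In particular, $f(y_0)$ and $\ell(p)$ differ by at most $2s_Jh$. Let $X$ consist of the vertices of $\tau(y_0)$, of $p$, and, if $\ell(p)<\sigma(p)$, of a nearest neighbor $q$ of $p$. All of $X$ lies within $2.12h$ of $y_0$. By $(*)$ and Lemma~\ref{lem:exposed}, every point of $X$ has $\nn\ge0.49h$, and the last inserted one, $c_0$, is a Steiner point.

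If $c_0$ is a vertex of $\tau(y_0)$, then for $c_0$ the value $f(y_0)$ is a new radius, while $\ell(p)$ is an old length or a new distance. Otherwise $c_0$ is $p$ or $q$, the value $\ell(p)=|pq|$ is a new distance, and $f(y_0)$ is an old length. By Lemma~\ref{lem:witness}, $c_0$ has rank $J$. Put $y_1=c_0$. Since $c_0$ is a vertex, $|y_0y_1|\ge f(y_0)$, so
\[
 0.999h\le|y_0y_1|\le2.12h .
\]
The two locations $y_0$ and $y_1$ stay fixed for the rest of the proof.

\medskip\noindent\emph{Going back in time.}
We construct Steiner points $c_0,c_1,\dots,c_J$, each inserted before the previous one, such that $c_i$ has rank at least $J-i$, lies in $B(y_0,3.3h)$, and has scale $h_i\ge0.24h$. Suppose that we have $c_i$, with $i<J$. Put $s=s_{J-i-1}$, and let $f_i$ be the function $f$ just before $c_i$ is inserted.

Let $j\ge J-i$ be the rank of $c_i$. In that step the index $j-1$ did not qualify, and $D_{j-1}=D_j+20$. Hence
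\[
 f_i<(1+s)h_i\quad\text{on }B(c_i,19h_i).
\]
This ball contains $y_0$, where $f_i\ge f>(1-s)h$. It follows that $(1-2s)h\le h_i\le h$, and therefore $f_i<(1+s)h$ on $B(y_0,15h)$. The same bound on the scale, for $i=0$, gives $f_i(y_1)\ge f_0(y_1)>h_0\ge(1-2s)h$.

So Lemma~\ref{lem:vertex} applies at that moment to both $y_0$ and $y_1$. It gives Voronoi vertices $z_0$ and $z_1$ with $|z_0y_0|,|z_1y_1|\le0.11h$, whose radii lie in $[(1-2s)h,(1+s)h]$ and thus differ by at most $3sh$. Also $0.77h\le|z_0z_1|\le2.34h$. Let $X$ now be the set of vertices of $\tau(z_0)$ and $\tau(z_1)$. It has diameter less than $5h$ and lies in $B(y_0,3.3h)$. By $(*)$, its points have $\nn\ge0.997h$, and the last inserted one, $c_{i+1}$, is a Steiner point. If $c_{i+1}$ belongs to just one of the two simplices, their radii are compared in (G1). If it belongs to both, they are compared in (G3). By Lemma~\ref{lem:witness}, $c_{i+1}$ has rank at least $J-i-1$ and scale at least $0.24h$. This completes the construction.

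\medskip\noindent\emph{Packing.}
We have shown that $h_i\ge0.998h$ for all $i<J$. By (\ref{eq:nn}), the balls of radius $0.499h$ about $c_0,\dots,c_{J-1}$ are disjoint. They lie in $B(y_0,3.8h)$, so $J\le(3.8/0.499)^d<8^d$, a contradiction.
\end{proof}

The algorithm therefore runs to its end, and in $\F$ no vertex of size at most $H$ is loose.

\subsection{Quality and Size}

\begin{lemma}
\label{lem:quality}
The convex hull of $\F$ contains $U$. If an empty ball of radius $R$ meets $U$ and has a vertex $v$ on its boundary, then $\ell(v)\le H$ and $R\le\beta\ell(v)$. In particular, $\F$ is $\beta$-well-spaced, and every output simplex has radius-edge ratio at most $\beta$.
\end{lemma}

\begin{proof}
Let $\delta=\sqrt d$ be the diameter of $U$. We first show that no empty ball $B(o,100\delta)$ meets $U$. Otherwise, put the origin at an input point, so that $100\delta\le|o|\le101\delta$. Let $e=o/|o|$ and $y=10\delta e$. Then $f(y)\ge9\delta$. Let $v$ be a vertex nearest to $y$. From $|vy|\le10\delta$ we get $|v|^2\le20\delta\langle v,e\rangle$. From $|vo|\ge100\delta$ we get $\langle v,e\rangle\le|v|^2/(200\delta)+\delta$. Together these give $|v|<5\delta$. Hence $\nn(v)<5\delta$, using a second input point if $v$ is the origin. So $v$ is not loose, which contradicts $|vy|\ge9\delta$.

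It follows that no larger empty ball, and no empty halfspace, meets $U$. This proves the first claim. A vertex $v$ as in the second claim is within $201\delta=H$ of every input point, so $\ell(v)\le H$ and $v$ is not loose. The center of the ball lies in $V(v)$, so $R\le\beta\ell(v)$.
\end{proof}

\begin{lemma}
\label{lem:sliver}
With the caps for point sets, an empty ball that meets $U$ has at most $d+1$ vertices on its boundary. An output simplex of circumradius $R$ has volume at least $(\mu_JR/3)^d/d!$.
\end{lemma}

\begin{proof}
Let $v_0,v_1,\dots$ be the vertices on such a ball of radius $R$, in order of insertion. Two input points among them would have caps at most $R/2$, contrary to Lemma~\ref{lem:quality}. So each $c=v_i$ with $i\ge1$ is a Steiner point, and $h_c/2<R\le2.01h_c$ by (\ref{eq:nn}) and Lemma~\ref{lem:quality}. The earlier vertices are within $2R$ of $c$ and have $\nn\ge R$, so they were in $Q$ when $c$ was inserted. For $i\le d$, condition (G4) puts $v_i$ at distance at least $\mu_JR/3$ from the affine hull of its predecessors. This gives the volume bound. A further vertex $v_{d+1}$ would form a simplex with $v_0,\dots,v_{d-1}$, by (G4). Its new radius $R$ would equal an old length, contrary to (G1).
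\end{proof}

\begin{lemma}
\label{lem:size}
If $\lfs(a)=O(\sigma(a))$ for every input point $a$, then $|\F|=O(I)$.
\end{lemma}

\begin{proof}
The balls $B(c,h_c/2)$ about the Steiner points are disjoint, by (\ref{eq:nn}). By Lemma~\ref{lem:anchor}, $\lfs=O(h_c)$ on such a ball, so it contributes at least a constant to $\int\lfs^{-d}$. The same holds for the balls $B(a,\sigma(a)/2)$ about the input points. All these balls lie within distance $O(KH)=O(1)$ of $U$. Outside $U$ we have $\lfs\ge1/3$, so the total is $O(I+1)=O(I)$.
\end{proof}

Since $\F$ is well-spaced, for point sets its size is $m=\Theta(I)$.

\section{A Fast Implementation with a Quadtree}
\label{sec:fast}

As in \cite{HU05}, we do not maintain a triangulation during the refinement. We use a real RAM that can extract roots of polynomials of constant degree and has the floor and bit operations customary for quadtrees. The nearest neighbors in $\Omega$, and hence the caps, can be computed in $O(n\log n)$ time \cite{Vai89}. So can a compressed quadtree of $\Omega$ \cite[Chapter~2]{Har11}. We also sort the caps.

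Let $A=\lceil80\sqrt d\,K\rceil$. The root of our quadtree $\QT$ is a cube of side $20KH$ concentric with $U$. A cell is split if its \emph{block}, made of the $(2A+1)^d$ cells of its size centered on it, contains at least two input points. On a leaf of side $b$ we then have
\begin{equation}
\label{eq:leaf}
 Ab\le\lfs\le2(A+1)\sqrt d\,b .
\end{equation}
So $\QT$ has $O(I)$ nodes. We build it top-down. Each node lists the nonempty cells of its block, with pointers into the compressed quadtree, and it points to its neighbors on the same level. The block of a child lies in that of its parent, so each node costs constant time.

\subsection{Representing the Active Points}

At scale $h$, the \emph{current level} is the one whose cells have diameter in $(h/20,h/10]$. We only inspect points within $(D_0+30)h$ of a Steiner point or of a vertex of size at most $h$. There $\lfs\le4Kh$, by Lemma~\ref{lem:anchor}. By (\ref{eq:leaf}), the cells of the current level that contain such points are nodes of $\QT$, and we can walk between them.

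Each nonempty node of the current level stores one vertex inside it, its \emph{representative}. Initially we pass the input points up from the leaves, keeping one in each nonempty node. A new Steiner point is stored in its node of the current level. When the current level moves up, each of its nodes inherits a representative from a child. The total cost is $O(m)$.

\begin{lemma}
\label{lem:rep}
In the inspected region, every active vertex is a representative. If $f'$ denotes the distance to the representatives, then $f'\ge f$, and $f'(y)=f(y)$ whenever $f'(y)\ge h/2$ and a nearest vertex to $y$ lies in that region.
\end{lemma}

\begin{proof}
An active vertex is alone in its cell. Under the stated condition, $f(y)\ge f'(y)-h/10\ge0.4h$. By Lemma~\ref{lem:exposed}, the nearest vertex is active.
\end{proof}

A vertex $p$ with $\beta h<\ell(p)\le h$ is loose exactly when $f(y)=|yp|$ for some $y$ with $\beta\ell(p)<|yp|\le2h$. This test, and the choice of $j$ and $x$, only compare $f$ with values in $[h/2,2h]$. By Lemma~\ref{lem:rep}, they are problems of constant size on the representatives within $(D_0+30)h$ of $p$. To find $c$, we try the points of $x+hG(s_j)$ against all representatives in $B(x,25h)$. There are at most $M$ of these, and they include $Q$. A step therefore takes constant time.

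\subsection{Scheduling the Vertices}

A vertex $p$ needs attention only in the phase in which $\beta h<\ell(p)\le h$. In that phase we perform steps until $p$ is not loose, and then mark it. It remains to find these vertices.

If $\ell(p)=\sigma(p)$, we get $p$ from the sorted list of caps. By (\ref{eq:leaf}), its leaf is $O(1)$ levels below the current one. Otherwise $\ell(p)=|pq|$, where both $p$ and $q$ have $\nn\ge0.49h$ by Lemma~\ref{lem:exposed}. The later of the two is a Steiner point $c$, and $h_c\ge h/5$ by (\ref{eq:nn}). So it suffices to scan the unmarked representatives within distance $h$ of the Steiner points of scale at least $h/5$. For each of them, the nearby representatives show whether its size is at most $h$, and if so give its value. A Steiner point is scanned in $O(1/\eps)=O(1)$ phases. The number of phases is at most proportional to the depth of $\QT$, and hence is $O(m)$.

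\subsection{Recovering the Simplices}

When the refinement ends, we move each Steiner point $c$ down to its leaf. This takes constant time, by (\ref{eq:leaf}) and $\lfs(c)>h_c$. We then recompute the representatives of all nodes. By Lemma~\ref{lem:quality}, every vertex $p$ of an output simplex was marked at some scale $h$, and $V(p)\subseteq B(p,h)$. A Delaunay neighbor $q$ of $p$ is thus within $2h$ of $p$. A common point of $V(p)$ and $V(q)$ is at least $\ell(p)/2$ from $q$, so $\nn(q)\ge h/3$ by Lemma~\ref{lem:exposed}. Hence $q$ is a representative on the level for $h$, and the simplices at $p$ can be found in constant time.

\subsection{Analysis}

Preprocessing takes $O(n\log n+m)$ time. After that we spend constant time per node, per phase and per vertex. Together with Lemmas~\ref{lem:progress}--\ref{lem:size}, this proves our main result.

\begin{theorem}
\label{thm:main}
For every $d\ge2$ there are constants $\eps,\theta>0$ with the following property. Given a set $\Omega$ of $n\ge2$ points in $[1/3,2/3]^d$, Algorithm~\ref{alg:main} computes a $(1-\eps)$-well-spaced superset of optimal size $m=\Theta(I)$, and its Delaunay simplices that meet the unit cube, in deterministic time $O(n\log n+m)$. These simplices cover the cube. Each has radius-edge ratio at most $1-\eps$ and volume at least $\theta R^d$, where $R$ is its circumradius.
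\end{theorem}

For $d=2$, all angles are at least the absolute constant
\[
 \alpha^*=\arcsin\frac{1}{2(1-\eps)}>30^\circ .
\]

\section{Segments and Surfaces}
\label{sec:ext}

In this section the constants are those for $d=2$. We prove termination, quality and size, and make no claim of optimal running time.

\subsection{Planar Straight Line Graphs}

\begin{theorem}
Let $\Gamma$ be a PSLG in $[1/3,2/3]^2$ with at least two vertices, whose segments meet at angles of at least $60^\circ$. After a suitable subdivision of the segments, Algorithm~\ref{alg:main} produces a size-optimal Delaunay triangulation that conforms to $\Gamma$ and has all angles at least $\alpha^*$.
\end{theorem}

\begin{proof}
Let $g=10^{-4}\lfs/K$, where $\lfs$ refers to $\Gamma$. Within distance $5Kg(y)$ of a point $y$, the function $g$ differs from $g(y)$ by a factor less than $1.001$. At each vertex $v$ of $\Gamma$, choose $t_v\in[1.2g(v),1.4g(v)]$ such that
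\begin{equation}
\label{eq:corner}
 \frac{t_v}{2\cos(\varphi/2)}\notin[0.99g(v),1.01g(v)]
\end{equation}
for every angle $\varphi<120^\circ$ between two segments at $v$. This is possible because there are at most six such angles and $(1.01/0.99)^6<1.4/1.2$. On each segment at $v$, place a \emph{first point} at distance $t_v$ from $v$.

On a segment of length $L$ we have $\lfs\le L$, so $\int ds/g>100$ between its two first points. Cut this part into pieces with $\int ds/g\in[1.25,1.35]$. Every subsegment now has length between $1.19$ and $1.41$ times the value of $g$ at any of its points. Let $\Omega$ consist of the vertices of $\Gamma$ and all subdivision points, with caps $\sigma=g$.

Suppose that $a,b\in\Omega$ are distinct and $|ab|\le2.02g(a)$. As this is less than $\lfs(a)$, either they lie on one segment, or they are interior to two segments with a common endpoint $v$. In the first case they are consecutive. In the second case both are first points at $v$, because any other point of such a segment is at least $2.37g(a)\sin60^\circ>2.02g(a)$ from the other segment. Then $|ab|\ge t_v$. In both cases $|ab|>g(a)$, which is part (i) of admissibility.

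For part (ii), take three points of $\Omega$ with caps at least $0.995r$ on a circle of radius $r$. Each pair of them is as in the last paragraph. So they are either three first points at a vertex $v$, or $v$ and two first points at $v$. The former would give $r=t_v$, which is too large for their caps. In the latter case $r=t_v/(2\cos(\varphi/2))$ and $r<1.01g(v)$. Thus $\varphi<120^\circ$, and $r<0.99g(v)$ by (\ref{eq:corner}). All caps within $2Kr$ of the center are at least $0.999g(v)>1.005r$, as required.

Lemmas~\ref{lem:progress}, \ref{lem:quality} and \ref{lem:size} now give termination, quality and size. To see that the mesh conforms, note that a point in the closed diametral disk of a subsegment $e$ is within $|e|/\sqrt2$ of an endpoint. This is less than the cap of that endpoint, so no other point of $\Omega$ lies there. A Steiner point $c$ has $g(c)\le1.0002h_c$, by Lemma~\ref{lem:anchor}. If it lay in the disk, then $\nn(c)\le1.41\cdot1.001\,g(c)/\sqrt2<h_c$, contrary to (\ref{eq:nn}). Hence every subsegment is a Delaunay edge.
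\end{proof}

\subsection{Smooth Surfaces}

Let $\Sigma\subset\R^3$ be a compact $C^2$ surface without boundary, and let $\lambda(y)$ be the distance from $y$ to its medial axis. A finite set $\Omega\subset\Sigma$ is a \emph{$\zeta$-sample} if each $y\in\Sigma$ is within $\zeta\lambda(y)$ of $\Omega$. A triangle is \emph{restricted Delaunay} if its vertices lie on an empty ball centered on $\Sigma$. For small $\zeta$ and samples in general position, these triangles form a surface homeomorphic to $\Sigma$ \cite{AB99}.

We run Algorithm~\ref{alg:main} with the caps for point sets and with distances measured in $\R^3$, until no vertex is loose. The cells $V(p)$ and the points $x$ and $c$ are restricted to $\Sigma$. Circumradii and circumcenters are those of triangles in $\R^3$. Of a generic point we require only (G1)--(G3), for values up to $4.5h$ and centers at least $0.6h$ apart. This is all that Lemma~\ref{lem:witness} uses.

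\begin{theorem}
There is an absolute constant $\zeta>0$ such that, for every $\zeta$-sample $\Omega$ of every such surface, the algorithm stops after $O(\int_\Sigma\lfs^{-2})$ insertions, where $\lfs$ refers to $\Omega$. All restricted Delaunay triangles then have angles at least $\alpha^*$.
\end{theorem}

\begin{proof}
Below, $o(\cdot)$ refers to $\zeta\to0$ and is uniform in $\Sigma$. If $p$ is loose at scale $h$, then some $y\in V(p)$ has $\beta^2h<\beta\ell(p)<|py|\le\zeta\lambda(y)$. So only finitely many phases are needed, and both $h$ and $|py|$ are $O(\zeta\lambda(p))$. At each point of $\Sigma$, the two open tangent balls of radius $\lambda$ miss $\Sigma$. Hence the segment $py$ makes an angle $o(1)$ with the tangent plane at $p$, and within distance $2D_0h$ of $p$ the surface is a graph over that plane, with slope $o(1)$ and curvature $o(1/h)$. We go through the places where the proof of Lemma~\ref{lem:progress} relied on flatness.

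\emph{Generic points.} Project $Q$ to the tangent plane at $x$, apply Lemma~\ref{lem:generic}, and lift the resulting point to $\Sigma$. Triangles with sides at least $h/4$ and circumradius $O(h)$ form a compact family of nondegenerate shapes. So projection changes the relevant distances, radii and centers by $o(h)$. Since $\mu_j\le\mu(s_j)/2$, the lifted point is $\mu_j$-generic in the sense required.

\emph{Lemma~\ref{lem:vertex}.} Let $z$ maximize $\psi(z)=f(z)^2-|zy|^2/2$ on $\Sigma\cap B(y,h/2)$. Then $f(z)\ge f(y)$ and $|zy|^2\le12sh^2<(0.11h)^2$. Suppose that $z$ has at most two nearest vertices. If it has two, they are at least $0.99h$ apart, by the first claim of Lemma~\ref{lem:exposed}, and we cut $\Sigma$ with their bisector plane. If it has one, we cut $\Sigma$ with any normal plane at $z$. The resulting curve has curvature $o(1/h)$, and along it $\psi''=2-1+o(1)>0$ at $z$. This is impossible at a maximum. So $z$ has three nearest vertices, which form a triangle $\tau(z)$. Its circumradius and circumcenter are within $o(h)$ of $f(z)$ and $z$. These errors fit between the bounds $3sh$ and $0.77h$ obtained in Lemma~\ref{lem:progress} and the bounds $4sh$ and $0.7h$ needed in Lemma~\ref{lem:witness}.

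\emph{The point $y$ in Lemma~\ref{lem:progress}.} Take any $y\in V(p)$ with $|yp|>\beta\ell(p)$. If $|yp|>2h$, the point of the segment $py$ at distance $1.5h$ from $p$ has $f=1.5h$ and is within $o(h)$ of $\Sigma$. Then $j=0$ would qualify. So $|yp|\le2h$, and therefore $|yp|=f(y)<(1+s_J)h$.

\emph{The bound $\nn(q)\ge0.49h$.} Take the point of the segment $pq$ at distance $0.495h$ from $q$. Let $y'\in\Sigma$ be within $o(h)$ of it, and let $v$ be a vertex nearest to $y'$. Then $v\ne p$, $|vp|\ge|pq|$, and $|vy'|\le0.495h+o(h)$. These force $|vq|=o(h)$. The first claim of Lemma~\ref{lem:exposed} gives $\nn(v)\ge0.49h$, so $v=q$.

The rest of the argument is unchanged, so the algorithm stops with no loose vertex. The circumradius of a restricted Delaunay triangle is at most the radius of its empty ball, and hence at most $\beta$ times its shortest edge. Each ball $B(c,h_c/2)$ contains a part of $\Sigma$ of area $\Theta(h_c^2)$, and the size bound follows as in Lemma~\ref{lem:size}.
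\end{proof}

\section{Conclusions}
\label{sec:concl}

Circumcenters and off-centers admit no worst-case guarantee above $30^\circ$ when the order of insertion is unrestricted, or when ties among shortest edges are broken arbitrarily. Delaunay refinement itself does admit one. Slightly perturbed points, chosen after a bounded search and inserted from small scales to large, achieve a radius-edge ratio below one in every fixed dimension, with optimal size and time.

The main open problem is quantitative. Our proof gives up margin at each of $8^d$ ranks, and a guarantee of even $31^\circ$ for a rule of this kind seems to need new geometric arguments. It would also be interesting to know whether the genericity test can be replaced by a purely random perturbation, and whether the locally optimal Steiner points of \cite{EU09} terminate for some bound above $30^\circ$ as they stand.

Finally, we have not treated polyhedral boundaries in three or more dimensions. Our handling of segments depends on their being easy to sample almost uniformly, and facets offer no equally simple construction.

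\begin{table}[ht]
\centering
\small
\begin{tabular}{|l||l|l|}
\hline
Symbol & Value & Meaning\\
\hline\hline
$\Omega$, $P$, $\F$ & & Input, current and final point sets\\
$f(x)$ & & Distance from $x$ to $P$\\
$\sigma(v)$ & & Cap of $v$; infinite for Steiner points\\
$\ell(v)$ & $\min(\sigma(v),\nn(v))$ & Size of $v$\\
$h$, $h_c$ & & Current scale; scale at which $c$ was inserted\\
$I$ & $\int_U\lfs^{-d}$ & Optimal mesh size, up to a constant factor\\
\hline
$J$ & $8^d$ & Largest rank\\
$s_j$ & $s_0=10^{-3}$, decreasing & Excess radius required at rank $j$\\
$\mu_j$ & $20s_{j+1}$ & Genericity margin at rank $j$\\
$D_j$ & $5+20(J-j)$ & Search radius at rank $j$\\
\hline
$\eps$, $\beta$ & $s_J/2$, $\ 1-\eps$ & $\beta$ bounds the radius-edge ratio\\
$K$ & $(D_0+2)/\eps$ & Distance bound of Lemma~\ref{lem:anchor}\\
$H$ & $201\sqrt d$ & Scale at which refinement stops\\
\hline
\end{tabular}
\caption{Summary of symbols.}
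\label{tab:notation}
\end{table}

\end{document}
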